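\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\Ea}{\mathcal E_\alpha}
\newcommand{\fA}{\mathfrak A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nH}[1]{\|#1\|_{\cH}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Finite and infinite dimensional attractors for extensible beams with degenerate energy damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

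\begin{document}
\maketitle

\begin{abstract}
We study the extensible beam equation with friction coefficient $\gamma(\|A^\alpha u\|^2+\|u_t\|^2)^q$, which vanishes at the rest state. A compact global attractor exists for all $q>0$, all $\alpha\in[0,1]$ and all dissipative $C^1$ sources of at most critical growth. Under any nonzero load it is regular and has finite fractal dimension. An exponential attractor exists in the energy space if and only if the load is nonzero. This settles a problem of Gomes Tavares, Jorge Silva, Narciso and Vicente: under their hypotheses the whole family of attractors has uniformly bounded fractal dimension. Without load, the Hausdorff dimension is finite if the linearization at rest is invertible. For the hinged beam this condition is sharp: at each eigenvalue we construct a source whose attractor has infinite topological dimension.
\end{abstract}

\noindent{\bf 2020 MSC:} 35B40; 35B41; 35L75; 37L30.

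{\footnotesize\tableofcontents}

\section{Introduction}

This article is about the size of the global attractor of
\begin{equation}\label{P}
u_{tt}+\kappa Au+A_1u+f(u)+k\big(\Ea(u,u_t)\big)u_t=h,\qquad
\Ea(u,u_t)=\|A^\alpha u\|^2+\|u_t\|^2 .
\end{equation}
Here $A=-\Delta$ and $A_1=\Delta^2$ act on a bounded domain $\Omega\subset\R^n$ with clamped or hinged boundary, $\kappa\ge0$, $\alpha\in[0,1]$ and $h\in L^2(\Omega)$. The main example is the Balakrishnan--Taylor law \cite{BT}
\begin{equation}\label{power}
k(s)=\gamma s^q,\qquad \gamma,q>0 .
\end{equation}

Gomes Tavares, Jorge Silva, Narciso and Vicente \cite[Theorem 5.1]{GJNV} proved that, for $q\ge1/2$ and $\alpha<1$, problem \eqref{P}--\eqref{power} with load $\lambda h$, $\lambda\in[0,1]$, has a compact global attractor $\fA_\lambda$. They estimated its $\eps$-entropy for subcritical $f$, and left open whether its fractal, or even Hausdorff, dimension is finite \cite[Subsection 5.3]{GJNV}. Compactness at $\alpha=1$ was later obtained in \cite{GJLN} by nonlinear multipliers. The recent papers \cite{LLN,VN} construct attractors for related wave models with $\alpha=1$ and $1/2\le q\le2$, and \cite{VN} reviews further extensions by Narciso and by Zhou and Yang.

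Theorem \ref{T-exist} below gives a compact attractor $\fA$ with no restriction on $q$ or $\alpha$. Our main concern is its dimension. Writing $L=A_1+\kappa A$, we distinguish three cases:
\begin{enumerate}[label=(\textbf{c.\arabic*})]
\item\label{c1} $h\ne0$ or $k(0)>0$;
\item\label{c2} $h=0$, $k(0)=0$, and $-f'(0)$ is not an eigenvalue of $L$;
\item\label{c3} $h=0$, $k(0)=0$, and $-f'(0)$ is an eigenvalue of $L$.
\end{enumerate}

\subsection{The effectively damped case \ref{c1}}

A loaded beam cannot remain near the rest state. The friction coefficient may vanish, but its mean over each unit time interval is bounded below. This has two consequences.
\begin{enumerate}
\item The attractor has finite fractal dimension and is bounded in $H^4\times H^2$. There is an exponential attractor whose dimension is finite in the energy space (Theorem \ref{T-c1}). In the other two cases there is no exponential attractor (Proposition \ref{P-slow}).
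\item Under the hypothesis on $f$ made in \cite{GJNV}, for all $q>0$, $\alpha\in[0,1]$ and $h\in L^2(\Omega)$, critical growth included,
\[
\sup_{\lambda\in[0,1]}\dim_F\fA_\lambda<\infty
\]
(Corollary \ref{C-source}). This solves the problem raised there.
\end{enumerate}
In \cite{GJNV,LLN} finite dimension is proved only when $k(0)>0$. The exponential attractors of those papers are finite dimensional only in a weaker norm, except in \cite{GJNV} for constant $k$, subcritical $f$ and hinged boundary. Our proof combines the quasi-stability method of Chueshov and Lasiecka \cite{Ch,CL} with the decay of intermittently damped linear equations, due to Hante, Sigalotti and Tucsnak \cite{HST}.

\subsection{The non-resonant case \ref{c2}}

Now the origin is an equilibrium at which the damping disappears. Theorem \ref{T-c2} states the following.
\begin{enumerate}
\item The Hausdorff dimension of $\fA$ is always finite.
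\item For the law \eqref{power} the fractal dimension is finite if $f'(s)-f'(0)=O(|s|^{2q})$ and $(n-4)q\le2$. It is finite for every $q$ if no equilibrium has positive energy.
\end{enumerate}
The closest result is that of Tang, Yan, Xu and Zhong \cite{TYXZ}, for the unloaded wave equation with damping $(\|\nabla u\|^{2q}+\|u_t\|^{2q})u_t$. They prove finite fractal dimension when $1/2<q<1$, $f\in C^2$, $f'(s)-f'(0)=o(|s|^{2q})$, and $f'(0)$ satisfies a lower bound that makes the origin stable. We borrow their idea of reducing the degenerate part of the attractor to the non-degenerate part. Here the origin may also be a saddle.

\subsection{The resonant case \ref{c3}}

In this case finite dimensionality can fail. Consider the hinged beam on $(0,\pi)$ with the law \eqref{power} and arbitrary $\kappa,\alpha,\gamma,q$. For each eigenvalue $\nu_N$ of $L$, Theorem \ref{T-c3} provides a source with locally H\"older continuous derivative, with $f'(0)=-\nu_N$ and $f(s)=s^3$ for $|s|\ge2$, such that the compact attractor has \emph{infinite topological dimension}. Its Hausdorff and fractal dimensions are then infinite too.

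The construction makes infinitely many modes parametrically unstable along solutions that leave the origin slowly. The linear mechanism is that of the von Neumann--Wigner potentials \cite{vNW}. Switching on infinitely many frequencies one after another is an idea from the theory of embedded eigenvalues \cite{Na,Si}. Our task is to produce such a potential from an autonomous local nonlinearity. Infinite dimensional attractors of degenerate parabolic equations arise by a different mechanism, see \cite{EZ}.

\medskip
The remaining sections are arranged as follows:
\begin{itemize}
\item[-] Section \ref{S-set} gives the hypotheses and the well-posedness;
\item[-] Section \ref{S-tech} contains the estimates common to all cases;
\item[-] Sections \ref{S-c1}, \ref{S-c2} and \ref{S-c3} contain the main theorems;
\item[-] Appendix \ref{A-proofs} proves two lemmas of Section \ref{S-c3}, and Appendix \ref{A-facts} records definitions and quoted results.
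\end{itemize}

\section{Abstract formulation and well-posedness}\label{S-set}

Let $\Omega\subset\R^n$, $n\ge1$, be bounded and smooth. Let $H=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $A$ be the Dirichlet Laplacian. Put $V=H^2_0(\Omega)$ in the clamped case and $V=H^2(\Omega)\cap H^1_0(\Omega)$ in the hinged case. Then $L$ is the self-adjoint operator of the form $\|u\|_V^2=\|\Delta u\|^2+\kappa\|\nabla u\|^2$. It has eigenvalues $0<\nu_1\le\nu_2\le\cdots$ and an orthonormal eigenbasis $(\varphi_j)$. We set
\[
\cH=V\times H,\qquad \cH^1=D(L)\times V,
\]
and denote by $P_N$ the orthogonal projection of $\cH$ onto $\operatorname{span}\{\varphi_1,\dots,\varphi_N\}^2$. The quadratic form $\Ea$ satisfies
\begin{equation}\label{Ea}
c\|u\|^2+\|v\|^2\le\Ea(U)\le C_\alpha\nH U^2,\qquad U=(u,v)\in\cH .
\end{equation}

\begin{assumption}\label{As}
Throughout the paper, $\alpha\in[0,1]$, $h\in H$, and:
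\begin{itemize}
\item $k\in C([0,\infty))\cap C^1((0,\infty))$, $k(s)>0$ for $s>0$, and $sk'(s)\to0$ as $s\to0$;
\item $f\in C^1(\R)$, $f(0)=0$, $|f'(s)|\le C(1+|s|^p)$ with $p>0$ and $(n-4)p\le4$, and $\liminf_{|s|\to\infty}f(s)/s>-\nu_1$.
\end{itemize}
\end{assumption}

This includes \eqref{power} for every $q>0$, and every positive $k\in C^1([0,\infty))$. Let $r=n/2$ if $n\ge5$ and $r=4$ otherwise. By the H\"older and Sobolev inequalities,
\begin{equation}\label{mult}
\|bw\|\le C\|b\|_{L^r}\|w\|_V .
\end{equation}
The Nemytskii map $u\mapsto f'(u)$ from $V$ to $L^r$ is continuous, and bounded on bounded sets. So $f:V\to H$ is $C^1$, and Lipschitz on bounded sets.

For the damping, put $\tilde k=k-k(0)$ and
\[
\mathfrak m(R)=2\sup_{0<s\le R^2}|\tilde k(s)|+2\sup_{0<s\le R^2}s|k'(s)| .
\]
Then $\mathfrak m(R)\to0$ as $R\to0$. The mean value theorem for $\rho\mapsto\rho\tilde k(\rho^2)$ gives $|k(\rho_1^2)-k(\rho_2^2)|\rho_2\le\mathfrak m(\rho_1+\rho_2)|\rho_1-\rho_2|$. Hence, for $U^i=(u^i,v^i)$ and $\rho_i=\Ea(U^i)^{1/2}$,
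\begin{equation}\label{kLip}
\big|k(\Ea(U^1))-k(\Ea(U^2))\big|\,\|v^2\|\le\mathfrak m(\rho_1+\rho_2)|\rho_1-\rho_2| .
\end{equation}
Also $|\rho_1-\rho_2|\le C\nH{U^1-U^2}$. Along a solution $U=(u,u_t)$ we write $a(t)=k(\Ea(U(t)))$. With $\hat f(s)=\int_0^sf$, the energy is
\[
E(U)=\tfrac12\nH U^2+\int_\Omega\hat f(u)\,dx-(h,u).
\]

\begin{proposition}[Well-Posedness]
Problem \eqref{P} generates a continuous semigroup $S(t)$ of mild solutions on $\cH$, and
\begin{equation}\label{energy}
E(U(s))-E(U(t))=\int_s^ta\|u_t\|^2 .
\end{equation}
The difference $W$ of two solutions bounded by $R$ on an interval satisfies there
\begin{equation}\label{Lip}
\nH{W(t)}\le e^{\Lambda_R|t-s|}\nH{W(s)} .
\end{equation}
\end{proposition}
\begin{proof}
The operator $\mathcal A(u,v)=(v,-Lu)$, with domain $\cH^1$, generates a unitary group. By \eqref{mult} and \eqref{kLip} the other terms are Lipschitz on bounded sets. This gives local existence and \eqref{Lip}, see \cite[Chapter 6]{Pazy}. The linear energy identity and the chain rule give \eqref{energy}. Assumption \ref{As} implies $E(U)\ge c\nH U^2-C(1+\|h\|^2)$, so solutions are global forward in time.
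\end{proof}

\section{Technical results}\label{S-tech}

\subsection{The defect of compactness}

We use a version of Ball's energy method \cite{Ball}. The limit of the damping coefficient does not have to be identified.

\begin{proposition}\label{P-defect}
Let $U^n$ be uniformly bounded solutions with loads $h_n\to h$ in $H$ and damping coefficients $a_n$, defined on intervals that exhaust an interval $I$. Along a subsequence, $U^n(t)\rightharpoonup U(t)$ in $\cH$ for all $t\in I$, where
\begin{equation}\label{limit}
u_{tt}+Lu+\bar a(t)u_t+f(u)=h,\qquad \bar a\in L^\infty(I).
\end{equation}
The limit $d(t)=\lim\nH{U^n(t)-U(t)}^2$ exists, and $w^n=u^n-u$ satisfies, for $s<t$,
\begin{equation}\label{defect}
d(s)-d(t)=2\lim_n\int_s^ta_n\|w^n_t\|^2,\qquad \int_s^td=2\lim_n\int_s^t\|w^n_t\|^2 .
\end{equation}
If $\inf I=-\infty$, then $d\equiv0$.
\end{proposition}
\begin{proof}
The $U^n$ are equi-Lipschitz in $H\times V'$, and their energies are equi-Lipschitz by \eqref{energy}. After extraction, both converge locally uniformly and $a_n\to\bar a$ weakly-star. Then $U^n(t)\rightharpoonup U(t)$ in $\cH$ and $f(u^n(t))\rightharpoonup f(u(t))$ in $H$. Since $u^n_t\to u_t$ locally uniformly in $V'$, we get \eqref{limit}. Thus $u$ solves a linear equation with right-hand side in $L^\infty(I;H)$. It is therefore a mild solution, and satisfies \eqref{energy} with $\bar a$ in place of $a$.

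As $f$ is bounded in $H$ on bounded subsets of $V$, we have $\int\hat f(u^n)\to\int\hat f(u)$. Therefore $\nH{U^n-U}^2=2E(U^n)-2E(U)+o(1)$ at each time, and $d$ exists. Moreover,
\begin{equation}\label{split}
\|u^n_t\|^2=\|w^n_t\|^2+\|u_t\|^2+2(w^n_t,u_t),
\end{equation}
and the last term tends to zero pointwise and boundedly. Subtracting the two energy identities gives the first formula in \eqref{defect}. Next, $w^n_{tt}+Lw^n$ is bounded in $H$, and $w^n\to0$ locally uniformly in $H$. The multiplier $w^n$ gives $\int_s^t(\|w^n_t\|^2-\|w^n\|_V^2)\to0$, which is the second formula.

Let $\inf I=-\infty$ and suppose $d(t)=4\eta>0$. There is $k_\eta>0$ such that $a_n\ge k_\eta$ whenever $\|u^n_t\|^2\ge\eta$. At all other times \eqref{split} gives $\|w^n_t\|^2\le\eta+2|(w^n_t,u_t)|$. In both situations
\[
a_n\|w^n_t\|^2\ge k_\eta\big(\|w^n_t\|^2-\eta-2|(w^n_t,u_t)|\big).
\]
Since $d$ is non-increasing, \eqref{defect} yields $d(s)\ge2k_\eta\eta(t-s)$ for all $s<t$. This is impossible, because $d$ is bounded.
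\end{proof}

\subsection{Damping in the mean}

A coefficient $a\ge0$ is called \emph{$\eta$-active} on an interval $I$ if $\int_Ja\ge\eta$ for every interval $J\subset I$ of length one. A solution is $\eta$-active if its damping coefficient is. The first lemma is an instance of \cite[Theorem 3.2]{HST}. We include the proof, which uses the comparison argument of \cite{Har}.

\begin{lemma}\label{L-lin}
Given $\eta,a_*>0$, there are $M,\beta>0$ with the following property. If $0\le a\le a_*$ is $\eta$-active on $I$, every solution $W=(w,w_t)$ of $w_{tt}+Lw+aw_t=0$ satisfies
\[
\nH{W(t)}\le Me^{-2\beta(t-s)}\nH{W(s)},\qquad s\le t\ \text{ in } I .
\]
\end{lemma}
\begin{proof}
Let $J=[s,s+1]$ and $D=\int_Ja\|w_t\|^2$. Let $z$ be the undamped solution with the same data at time $s$. Duhamel's formula gives $\|z_t-w_t\|^2\le a_*D$ on $J$, so $\int_Ja\|z_t\|^2\le2(1+a_*^2)D$.

Write $z_t=\sum r_j\sin(\sqrt{\nu_j}\,t+\vartheta_j)\varphi_j$, where $\sum r_j^2=\nH{W(s)}^2$. Each sine has modulus at most $\eps$ on a subset of $J$ of measure at most $C\eps$, with $C$ independent of $j$ and $\vartheta_j$. Hence $\int_Ja\|z_t\|^2\ge\eps^2(\eta-Ca_*\eps)\nH{W(s)}^2$. Fixing $\eps$ small, we get $D\ge c\nH{W(s)}^2$. It remains to iterate the identity $\nH{W(s+1)}^2=\nH{W(s)}^2-2D$.
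\end{proof}

\begin{lemma}[Activity]\label{L-active}
Let $U$ be a solution with $\nH U\le R$ on a unit interval $J$. Then
\[
\|L^{-1/2}h\|^2\le C_R\|h\|\Big(\int_J\Ea(U)\Big)^{1/2},
\qquad\text{and}\qquad
\min_J\nH U^2\le C_R\int_J\Ea(U)\quad\text{if }h=0 .
\]
Consequently, each of the following families of solutions bounded by $R$ is $\eta$-active for a common $\eta>0$:
\begin{itemize}
\item[$(i)$] all solutions with loads $\lambda h$, $\lambda\in[\lambda_0,1]$, in case {\rm\ref{c1}}, where $\lambda_0>0$;
\item[$(ii)$] all solutions with $h=0$ and $\nH{U(t)}\ge\varrho$, where $\varrho>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $0\le\chi\in C_c^\infty(\operatorname{int}J)$ with $\int\chi=1$, and let $\varphi=L^{-1}h$. The multiplier $\chi\varphi$ gives
\[
\|L^{-1/2}h\|^2=\int_J\Big[(\chi a-\chi')(u_t,\varphi)+\chi(u,h)+\chi(f(u),\varphi)\Big].
\]
By \eqref{mult}, $|(f(u),\varphi)|=|\int_0^1(u,f'(\theta u)\varphi)\,d\theta|\le C_R\|u\|\|h\|$. The first inequality follows from \eqref{Ea}. If $h=0$, the multiplier $\chi^2u$ and the bound $|(f(u),u)|\le C_R\|u\|_V\|u\|$ give $\int\chi^2\|u\|_V^2\le C_R\int_J\Ea(U)$. This implies the second inequality.

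If $\int_J\Ea\ge c$ and $\Ea\le C$, then $\Ea\ge c/2$ on a subset of $J$ of measure at least $c/(2C)$. On that subset $a\ge\min_{[c/2,C]}k>0$. This proves $(ii)$, and $(i)$ for $h\neq0$. If $k(0)>0$, then $(i)$ is obvious.
\end{proof}

\subsection{Stabilizability near a compact set}

\begin{proposition}[Stabilizability Estimate]\label{P-stab}
Let $\mathcal K\subset\cH$ be compact and $\eta>0$. There are $\delta\in(0,1)$, $\beta,C>0$ and $N\in\mathbb N$, independent of $h$, such that the following holds. If $U^1,U^2$ are $\eta$-active solutions on $[0,t]$ that stay within distance $\delta$ of $\mathcal K$, then $W=U^1-U^2$ satisfies
\begin{equation}\label{stab}
\nH{W(t)}\le Ce^{-\beta t}\nH{W(0)}+C\sup_{0\le s\le t}\nH{P_NW(s)} .
\end{equation}
\end{proposition}
\begin{proof}
We may replace $\mathcal K$ by its closed convex hull. The difference solves
\[
w_{tt}+Lw+a_1w_t=F:=-(a_1-a_2)u^2_t-\big(f(u^1)-f(u^2)\big).
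\]
We claim that, for each $\eps>0$, one can choose $\delta$ and $N$ so that
\begin{equation}\label{F}
\|F\|\le\eps\nH W+C_\eps\nH{P_NW}.
\end{equation}
Granting this, take $M,\beta$ from Lemma \ref{L-lin} and $\eps=\beta/M$. Duhamel's formula and Gronwall's lemma then give \eqref{stab}.

To prove \eqref{F}, note that $\{f'(u):(u,v)\in\mathcal K\}$ is compact in $L^r$. For small $\delta$ and $(u,v)$ within $\delta$ of $\mathcal K$, we can therefore write $f'(u)=b_1+b_2$, with $b_1$ uniformly small in $L^r$ and $b_2$ uniformly bounded in $L^\infty$. By \eqref{mult} and convexity,
\[
\|f(u^1)-f(u^2)\|\le\tfrac\eps4\|w\|_V+C_\eps\|w\|,\qquad
\|w\|\le\nu_1^{-1/2}\nH{P_NW}+\nu_{N+1}^{-1/2}\nH W .
\]
This handles the source when $N$ is large.

For the damping we use \eqref{kLip}. There is $\rho_\eps>0$ such that its right-hand side is at most $\frac\eps2\nH W$ if $\rho_1+\rho_2\le\rho_\eps$. Otherwise, let $Q$ be the bounded self-adjoint operator on $\cH$ that represents $\Ea$. Then
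\[
\rho_\eps|\rho_1-\rho_2|\le\big|(Q(U^1+U^2),W)_\cH\big|
\le C\nH{P_NW}+2\Big(\sup_{U\in\mathcal K}\nH{(I-P_N)QU}+\|Q\|\delta\Big)\nH W .
\]
The last bracket is as small as we wish for large $N$ and small $\delta$. This proves \eqref{F}.
\end{proof}

\begin{corollary}[Covering]\label{C-cover}
Fix $h$. Let $\mathcal R_T$ be the set of values $U(0)$ of $\eta$-active solutions on $[-T,0]$ that stay within $\delta$ of $\mathcal K$. With constants $c,C>0$ independent of $h$ and $T$,
\begin{equation}\label{cover}
\cov(\mathcal R_T,Ce^{-cT})\le Ce^{CT}.
\end{equation}
In particular, $\dim_F\bigcap_T\mathcal R_T\le C/c$.
\end{corollary}
\begin{proof}
Fix $T_*$ with $Ce^{-\beta T_*}\le1/4$ in \eqref{stab}. Consider a family of these solutions with diameter at most $D$ at a time $t\le-T_*$, and pick a member $U^0$. By \eqref{Lip} and the equation, the functions $D^{-1}P_N(U-U^0)$ are uniformly bounded and uniformly Lipschitz on $[t,t+T_*]$. By the Arzel\`a--Ascoli theorem, the family splits into at most $K$ parts, with $K$ independent of $D$ and $t$, in each of which the last term of \eqref{stab} is at most $D/4$. Each part has diameter at most $D/2$ at time $t+T_*$. Repeating this $\lfloor T/T_*\rfloor$ times, ending at time $0$, gives \eqref{cover}.
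\end{proof}

\section{Long-time dynamics: existence, and case \ref{c1}}\label{S-c1}

\subsection{Global attractors: all cases}

Let $\mathcal N$ be the set of equilibria. A subscript $\lambda$ refers to the load $\lambda h$.

\begin{theorem}\label{T-exist}
Under Assumption \ref{As} the following statements hold.
\begin{enumerate}[label={\rm(\textbf{I.\arabic*})}]
\item {\bf Global Attractor.} The system $(\cH,S(t))$ has a compact connected global attractor $\fA$.
\item {\bf Structure.} The attractor is the union of the bounded full trajectories, and each of them approaches $\mathcal N$ as $t\to\pm\infty$. Every solution approaches $\mathcal N$ as $t\to+\infty$.
\item {\bf Continuity.} The set $\bigcup_{\lambda\in[0,1]}\fA_\lambda$ is compact. The map $\lambda\mapsto\fA_\lambda$ is upper semicontinuous on $[0,1]$, and continuous at the points of a residual subset.
\end{enumerate}
\end{theorem}
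\begin{proof}
Since $u_t\ne0$ implies $a>0$, identity \eqref{energy} shows that $E$ is a strict Lyapunov functional. It is bounded on bounded sets and has bounded sublevel sets. We have $f(s)s\ge-\nu's^2-C$ for some $\nu'<\nu_1$, so the multiplier $u$ bounds $\mathcal N_\lambda$ uniformly in $\lambda$. If $(Z_n)$ is bounded and $t_n\to\infty$, Proposition \ref{P-defect} applied to $S(t_n+\cdot)Z_n$ shows that $S(t_n)Z_n$ has a convergent subsequence. The first two items follow from \ref{B-grad}.

The maximum of the energy on $\fA_\lambda$ is attained on $\mathcal N_\lambda$, so the attractors are uniformly bounded. Let $\lambda_n\to\lambda$, and let $U^n$ be full trajectories in $\fA_{\lambda_n}$. By Proposition \ref{P-defect}, a subsequence converges strongly at every time. Its limit is then a bounded full trajectory for the load $\lambda h$, and so lies in $\fA_\lambda$. This gives compactness of the union and upper semicontinuity. Residual continuity follows from \ref{B-fort}.
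\end{proof}

\subsection{Finite dimension, regularity and exponential attractors}

\begin{theorem}\label{T-c1}
Under Assumption \ref{As}, in case {\rm\ref{c1}}, we have:
\begin{enumerate}[label={\rm(\textbf{J.\arabic*})}]
\item\label{J1} {\bf Finite Dimension.} $\dim_F\fA<\infty$. Moreover, $\sup_{\lambda\in[\lambda_0,1]}\dim_F\fA_\lambda<\infty$ for every $\lambda_0>0$.
\item\label{J2} {\bf Regularity.} $\fA$ is bounded in $\cH^1$.
\item\label{J3} {\bf Exponential Attractor.} $(\cH,S(t))$ has an exponential attractor.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{J1} Use Corollary \ref{C-cover} with $\mathcal K=\bigcup_\lambda\fA_\lambda$ and with $\eta$ from Lemma \ref{L-active}$(i)$. By invariance, each $\fA_\lambda$ lies in all of its sets $\mathcal R_T$.

\smallskip\noindent
\ref{J2} Choose $\eta$ so that all solutions within distance one of $\fA$ are $\eta$-active. Take $\delta$ from Proposition \ref{P-stab}, with $\mathcal K=\fA$. A sufficiently late image of a large sublevel set of $E$ is a positively invariant absorbing set $\mathcal B\supset\fA$ within $\delta$ of $\fA$. The sets $\mathcal B_t=S(t)\mathcal B$ decrease, and $\mathcal B_t\subset\mathcal R_t$.

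Let $U$ start in $\mathcal B$. The function $P_NU$ is uniformly Lipschitz in time. So \eqref{stab}, applied to $U$ and a time translate of $U$, gives
\[
\nH{U(t+\sigma)-U(t)}\le C(e^{-\beta t}+\sigma),\qquad t,\sigma\ge0 .
\]
Take $\sigma=e^{-\beta t}$ and $\bar U=\sigma^{-1}\int_t^{t+\sigma}U$. Then $\nH{\bar U-U(t)}\le Ce^{-\beta t}$. The integrated equation shows that $\bar U\in\cH^1$ and
\[
\nH{\mathcal A\bar U}\le\sigma^{-1}\nH{U(t+\sigma)-U(t)}+C\le C .
\]
Hence there is a closed ball $\mathcal D$ of $\cH^1$ such that
\begin{equation}\label{smooth}
\dist_\cH(\mathcal B_t,\mathcal D)\le Ce^{-\beta t}.
\end{equation}
As $\fA\subset\mathcal B_t$ for all $t$, we get $\fA\subset\mathcal D$.

\smallskip\noindent
\ref{J3} We adapt the construction of \cite{EMZ}. By \eqref{cover} and \eqref{smooth}, there are sets $Z_j\subset\mathcal D$ with at most $Ce^{Cj}$ elements whose Hausdorff distance to $\mathcal B_j$ is at most $Ce^{-cj}$. Let $\mathfrak M$ be the closure of
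\[
\{S(t)Z:\ t\ge0,\ Z\in Z_j,\ j\in\mathbb N\}.
\]
It is positively invariant and attracts bounded sets exponentially.

Let $\Lambda\ge c$ be an exponent in \eqref{Lip} for solutions starting in $\mathcal B\cup\mathcal D$. Put $\vartheta=c/(2\Lambda)$, and choose $t_1$ with $S(t_1)\mathcal D\subset\mathcal B$. Given a large integer $J$, divide the points $S(t)Z$, $Z\in Z_j$, into three groups.
\begin{itemize}
\item If $t\ge\vartheta J$, the point lies in $\mathcal B_{\vartheta J-t_1}$.
\item If $t<\vartheta J$ and $j\ge J$, it lies within $Ce^{-cJ/2}$ of $\mathcal B_J$, by \eqref{Lip}.
\item The other points lie on at most $Ce^{CJ}$ arcs of length at most $Ce^{cJ}$. Indeed, for $Z\in\mathcal D$,
\[
\nH{S(t+\sigma)Z-S(t)Z}\le e^{\Lambda t}\nH{S(\sigma)Z-Z}\le Ce^{\Lambda t}\sigma .
\]
\end{itemize}
With \eqref{cover} this gives $\cov(\mathfrak M,C'e^{-c'J})\le C'e^{C'J}$ for some $c',C'>0$. Thus $\mathfrak M$ is compact and has finite fractal dimension.
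\end{proof}

Case \ref{c1} is also necessary for \ref{J3}.

\begin{proposition}[Slow Attraction]\label{P-slow}
Let $h=0$ and $k(0)=0$. Then no compact set $\mathcal K$ attracts the closed unit ball $B$ of $\cH$ at an exponential rate. For the law \eqref{power}, $\dist_\cH(S(t)B,\mathcal K)\ge ct^{-1/(2q)}$ for $t\ge1$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{P-defect} on $[0,\infty)$ with $U^n(0)=(0,\eps\varphi_n)$, $0<\eps\le1$. The limit solves \eqref{limit} with zero data, so $U\equiv0$. Also $d\le d(0)=\eps^2$. Therefore $\limsup a_n(t)\le k^*:=\max_{[0,C_\alpha\eps^2]}k$ for each $t$. Now \eqref{defect} gives $d(s)-d(t)\le k^*\int_s^td$, so $d(t)\ge\eps^2e^{-k^*t}$. Since $(U^n(t),Z)_\cH\to0$ uniformly for $Z\in\mathcal K$,
\[
\dist_\cH(S(t)B,\mathcal K)\ge\eps e^{-k^*t/2}.
\]
The first claim follows because $k^*\to0$ as $\eps\to0$. For the second, take $\eps=t^{-1/(2q)}$.
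\end{proof}

\subsection{A uniform bound for the family of attractors}

Assumption 3.1 of \cite{GJNV} requires $f\in C^1$, $f(0)=0$, the same growth bound as ours, and in particular
\begin{equation}\label{theirs}
\hat f(s)\le f(s)s+\frac{c_f}2s^2\quad(s\in\R),\qquad 0\le c_f<\sigma_1 ,
\end{equation}
where $\sigma_1\le\nu_1$ is the first eigenvalue of $A_1$. Inequality \eqref{theirs} says that the function $(\hat f(s)+c_fs^2/2)/s$, which tends to zero at the origin, is non-decreasing. Hence $\hat f(s)\ge-c_fs^2/2$, and then
\begin{equation}\label{sign}
f(s)s\ge-c_fs^2\qquad(s\in\R).
\end{equation}
So these sources satisfy Assumption \ref{As}.

\begin{corollary}\label{C-source}
Under Assumption \ref{As} and \eqref{theirs}, we have $\sup_{\lambda\in[0,1]}\dim_F\fA_\lambda<\infty$ for every $h\in H$.
\end{corollary}
\begin{proof}
By \eqref{sign}, each solution of $Lu+f(u)=\lambda h$ satisfies $\|u\|_V\le C\lambda\|h\|$, and $L+f'(0)$ is positive. Apply the inverse function theorem to $u\mapsto u+L^{-1}f(u)$ at $0\in V$. It shows that the equilibrium is unique when $\lambda\|h\|$ is small. The energy is then constant on every bounded full trajectory, so $\fA_\lambda$ is a single point. The remaining values of $\lambda$, if any, are covered by \ref{J1}.
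\end{proof}

\begin{remark}\rm
The proof shows that \eqref{theirs} forces $\fA_0=\{0\}$. The non-triviality statement (I.5) of \cite[Theorem 5.1]{GJNV} therefore requires sources outside \eqref{theirs}. Assumption \ref{As} admits such sources, including the example used there. The next two sections are about them.
\end{remark}

\section{Long-time dynamics: case \ref{c2}}\label{S-c2}

In this section all solutions lie in $\fA$.

\subsection{Estimates near the origin}

The operator $L_0=L+f'(0)$ is invertible. Let $\Pi$ be its negative spectral projection, which has finite rank, and let $B=|L_0|^{1/2}\ge\nu>0$. We use the equivalent norm and the unstable coordinate
\[
|U|^2=\|Bu\|^2+\|v\|^2,\qquad U_+=2^{-1/2}\,\Pi(v+Bu).
\]
The equation reads $u_{tt}+L_0u+\mathcal G(U)=0$, where $\mathcal G(U)=k(\Ea(U))v+f(u)-f'(0)u$. Let $\ell(\varrho)$ be the Lipschitz constant of $\mathcal G$ on $\{|U|\le\varrho\}$. By \eqref{mult} and \eqref{kLip}, $\ell(\varrho)\to0$ as $\varrho\to0$.

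Fix $\rho>0$ with $\ell(\rho)\le\nu/16$, and put $\mathcal O=\{|U|\le\rho\}$. An equilibrium in $\mathcal O$ satisfies $\nu\|Bu\|\le\|L_0u\|\le\ell(\rho)\|Bu\|$, so it is the origin. By \eqref{Lip} there is $C_1>1$ with
\begin{equation}\label{C1}
|U(t)|\le C_1|U(s)|\qquad\text{if }|t-s|\le1 .
\end{equation}

\begin{lemma}\label{L-local}
For solutions that stay in $\mathcal O$ on the indicated interval, the following hold.
\begin{itemize}
\item[$(a)$] On $[t,t+1]$: $\ \int_t^{t+1}\|u_t\|^2\ge c|U(t)|^2$.
\item[$(b)$] On $[t-\tau,t+\tau]$, if $E(U(t-\tau))\le E_*$ and $E_*\ge0$: $\ |U(t)|^2\le C(E_*+e^{-\nu\tau/2})$.
\item[$(c)$] On $[s,t]$, with $W=U^1-U^2$ and $\ell_*=\ell(\max\{|U^1|,|U^2|\})$:
\[
|W(t)|\le2\|W_+(t)\|+2|W(s)|\exp\Big(2\int_s^t\ell_*\Big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ Use the multiplier $\chi^2(I-2\Pi)u$, with $\chi$ as in Lemma \ref{L-active}. We have $(L_0u,(I-2\Pi)u)=\|Bu\|^2$ and $\|\mathcal G(U)\|\|u\|\le|U|^2/16$. Hence $\int\chi^2|U|^2\le C\int_t^{t+1}\|u_t\|^2$, and \eqref{C1} concludes.

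$(b)$ Let $\Psi=(u_t,\Pi u)$. Then
\begin{equation}\label{Eloc}
\Psi'\ge\|B\Pi u\|^2-\tfrac1{16}|U|^2,\qquad
\Big|E(U)-\tfrac12|U|^2+\|B\Pi u\|^2\Big|\le\tfrac1{16}|U|^2 .
\end{equation}
Therefore
\begin{equation}\label{virial}
\Psi'+E_*\ge\tfrac14|U|^2\ge\tfrac\nu2|\Psi| .
\end{equation}
We may assume $\tau\ge1$. Integrate $\Psi'\ge\frac\nu2\Psi-E_*$ up to $t+\tau$, and $\Psi'\ge-\frac\nu2\Psi-E_*$ from $t-\tau$. This gives $|\Psi|\le C(E_*+e^{-\nu\tau/2})$ on $[t,t+1]$. Now integrate the first inequality in \eqref{virial} over $[t,t+1]$ and use \eqref{C1}.

$(c)$ Put $y=\|W_+\|$ and $x^2=|W|^2-y^2=|(I-\Pi)W|^2+\frac12\|\Pi(w_t-Bw)\|^2$. The linear flow does not increase $x$, and it expands $y$ at rate at least $\nu$. Thus
\[
x'\le\ell_*(x+y),\qquad y'\ge\nu y-\ell_*(x+y),\qquad (y-x)'\ge\tfrac\nu2(y-x).
\]
If $y\ge x$ at some time, this persists and $|W(t)|\le2y(t)$. Otherwise $x'\le2\ell_*x$ throughout and $|W(t)|\le2x(t)$.
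\end{proof}

\subsection{Hausdorff and fractal dimension}

\begin{theorem}\label{T-c2}
Under Assumption \ref{As}, in case {\rm\ref{c2}}, we have:
\begin{enumerate}[label={\rm(\textbf{K.\arabic*})}]
\item\label{K1} {\bf Hausdorff Dimension.} $\dim_H\fA<\infty$.
\item\label{K2} {\bf Fractal Dimension.} For the law \eqref{power}, $\dim_F\fA<\infty$ under either of the conditions
\begin{itemize}
\item[$(i)$] $f'(s)-f'(0)=O(|s|^{2q})$ as $s\to0$, and $(n-4)q\le2$;
\item[$(ii)$] $E\le0$ on $\mathcal N$.
\end{itemize}
\end{enumerate}
\end{theorem}

Condition $(ii)$ holds if $2\hat f(s)\le sf(s)$, for instance for $f(s)=|s|^ps-bs$.

\begin{proof}
\ref{K1} Define
\[
X_\varrho=\{U(0):|U(t)|\ge\varrho\ \text{for all }t\le0\},\quad
Y=\{U(0):U(t)\in\mathcal O\ \text{for all }t\le0\}.
\]
Lemma \ref{L-active}$(ii)$ and Corollary \ref{C-cover} give $\dim_FX_\varrho<\infty$ for each $\varrho>0$.

A trajectory through $Y$ tends to the origin as $t\to-\infty$, so its energy is non-positive. Lemma \ref{L-local}$(b)$ gives $|U(t)|\le Ce^{\nu t/4}$ for $t\le0$. Since $2\ell_*\le\nu/8$, we may let $s\to-\infty$ in Lemma \ref{L-local}$(c)$. This yields $|W|\le2\|W_+\|$ for the difference of any two points of $Y$. Hence $\dim_FY\le\operatorname{rank}\Pi$.

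The limit set of a full trajectory as $t\to-\infty$ is a connected subset of $\mathcal N$. So it is either $\{0\}$ or disjoint from $\mathcal O$. Thus $\fA=\bigcup_{j\in\mathbb N}S(j)(X_\rho\cup Y)$. Lipschitz maps and countable unions do not increase the Hausdorff dimension, which proves \ref{K1}.

\smallskip\noindent
\ref{K2} {\it Step 1. The origin is visited at most once.} For a solution in $\mathcal O$ on $[t,t+1]$, Jensen's inequality and Lemma \ref{L-local}$(a)$ give
\begin{equation}\label{loss}
E(U(t))-E(U(t+1))\ge\gamma\int_t^{t+1}\|u_t\|^{2q+2}\ge c_1|U(t)|^{2q+2}.
\end{equation}
By \eqref{Eloc}, $|E(U)|\le|U|^2$ on $\mathcal O$. Choose $\varrho<\rho/C_1$ with $2\varrho^2<c_1(\rho/C_1)^{2q+2}$. If $|U(t_1)|,|U(t_2)|\le\varrho$, then $U$ stays in $\mathcal O$ on $[t_1,t_2]$. Otherwise, before leaving $\mathcal O$, it would reach $|U(t)|=\rho/C_1$ and stay in $\mathcal O$ until $t+1$. By \eqref{loss} it would lose more than the available energy $2\varrho^2$.

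Put $X=X_{\varrho/C_1}$. For integers $T\ge0$ let
\[
Y_T=\{U(T):U(0)\in X,\ U([0,T])\subset\mathcal O\},\qquad Y_*=Y\cup\bigcup_{T\ge0}Y_T .
\]
Let $\mathcal R_T$ be the sets of Corollary \ref{C-cover}, with $\mathcal K=\fA$ and with $\eta$ chosen for solutions satisfying $|U|\ge\varrho/C_1$. We claim that
\begin{equation}\label{decomp}
\fA\subset\mathcal R_T\cup\bigcup_{j=0}^TS(j)Y_*\qquad(T\in\mathbb N).
\end{equation}
Given a full trajectory, consider the integers $j\le0$ with $|U(j)|\le\varrho$. If there are none, then $U(0)\in X\subset\mathcal R_T$ by \eqref{C1}. Otherwise let $j_2$ be the largest and $j_1\ge-\infty$ their infimum. The trajectory stays in $\mathcal O$ between $j_1$ and $j_2$, and $U(j_1)\in X$ if $j_1$ is finite. So $U(j_2)\in Y_*$. If $j_2<-T$, then $|U|\ge\varrho/C_1$ on $[-T,0]$ and $U(0)\in\mathcal R_T$. This proves \eqref{decomp}.

Take $T$ of order $\log(1/\eps)$ in \eqref{decomp}, and use \eqref{cover} and \eqref{Lip}. We see that it suffices to prove $\dim_FY_*<\infty$.

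\smallskip\noindent
{\it Step 2. The dimension of $Y_*$.} Let $\eps$ be small and $\tau_\eps=\frac8\nu\log\frac1\eps$. We claim that there is $T_\eps\in[2\tau_\eps,\eps^{-C}]$ such that solutions in $\mathcal O$ on $[0,T]$ satisfy
\begin{align}
|W(T)|&\le2\|W_+(T)\|+\eps^{-C}|W(0)|&&\text{if }T\le T_\eps,\label{short}\\
|U(T-\tau_\eps)|&\le C\eps^2&&\text{if }T>T_\eps.\label{long}
\end{align}
Under $(ii)$ we have $E\le0$ on $\fA$. We take $T_\eps=2\tau_\eps$, and the claim follows from \eqref{Lip} and Lemma \ref{L-local}$(b)$.

Under $(i)$, estimates \eqref{mult} and \eqref{kLip} give $\ell(\sigma)\le C\sigma^{2q}$ for $\sigma\le\rho$. While $E$ is positive, \eqref{loss} shows that $E^{-q}$ increases by at least $qc_1$ per unit time. So $E(U(t))\le C(1+t)^{-1/q}$. Lemma \ref{L-local}$(b)$ with $\tau=\min\{t/2,T-t\}$ yields
\[
|U(t)|^2\le C(1+t)^{-1/q}+Ce^{-\nu(T-t)/2},\qquad\text{hence}\qquad\int_0^T\ell_*\le C\log(2+T).
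\]
With Lemma \ref{L-local}$(c)$, this proves the claim for $T_\eps=\eps^{-4q}$.

Since $X$ has finite fractal dimension and $\Pi$ has finite rank, \eqref{short} shows that $\bigcup_{T\le T_\eps}Y_T$ is covered by $\eps^{-C}$ sets of diameter $C\eps$. For two points of $\bigcup_{T>T_\eps}Y_T$, apply Lemma \ref{L-local}$(c)$ to the last $\tau_\eps$ units of time of their trajectories. By \eqref{long}, their difference satisfies $|W|\le2\|W_+\|+C\eps$. So this set admits a covering of the same kind, and $\dim_FY_*<\infty$.
\end{proof}

\section{Long-time dynamics: case \ref{c3}}\label{S-c3}

In this section $\Omega=(0,\pi)$, the beam is hinged and $h=0$. We assume $k(s)=O(s^q)$ as $s\to0$, for some $q>0$. The eigenvalues are $\nu_j=j^4+\kappa j^2$, and we fix one of them, $\nu_N$. The letters $n$, $p$ and $r$ are released for other uses.

Here is the idea. A solution leaves the origin along the neutral mode with amplitude about $|t|^{-m}$. We give $f'$ small ripples, which this solution crosses at a constant rate. After integration in $x$, only the crest of the mode contributes to leading order. The $n$-th of the oscillating modes, with frequency $\omega_n$, then feels a potential of the form $|t|^{-1}\sin(2\omega_nt)$. This gives it a solution that decays faster than $|t|^{-m}$ as $t\to-\infty$, and so a free parameter in the unstable set of the origin.

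\subsection{Construction of the source}

Put $y=Nx-\pi/2$ and $e_j=\cos jy=\pm\sin jNx$ for odd $j\ge1$. The closed span of the $e_j$ consists of the even functions of $y$ that change sign under $y\mapsto y+\pi$. An odd $f$ preserves this class. On it we use the product
\[
\langle u,v\rangle=\frac2\pi\int_{-\pi/2}^{\pi/2}uv\,dy=\frac2\pi(u,v),
\]
for which the $e_j$ are orthonormal. We have $(L-\nu_N)e_j=\omega_j^2e_j$, where
\begin{equation}\label{omega}
\omega_j=\sqrt{(x_j+b)^2-b^2},\qquad x_j=N^2(j^2-1),\qquad b=N^2+\kappa/2 .
\end{equation}
Thus $\omega_1=0$, $\omega_j\asymp j^2$ for $j\in\mathcal J:=\{3,5,7,\dots\}$, and $|\omega_j-\omega_l|\ge|j^2-l^2|$. The two lemmas of this subsection are proved in Appendix \ref{A-proofs}.

\begin{lemma}[Non-Resonance]\label{L-nonres}
For every sufficiently large odd $n$ there is $d_n>0$ such that
\[
|\omega_j\pm\omega_l\pm2\omega_n|\ge d_n(1+|\omega_j-\omega_l|)
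\]
for all odd $j,l\ge1$ and all signs, except for $\omega_j+\omega_l-2\omega_n$ with $j=l=n$.
\end{lemma}

Let $\mathcal I\subset\mathcal J$ be the set of these $n$, and put $T_n=\exp(\omega_n+1/d_n)$. Then
\begin{equation}\label{log}
T_n\le r\quad\Longrightarrow\quad n\le\omega_n\le\log r\ \text{ and }\ 1/d_n\le\log r .
\end{equation}
The notation $O_*(Z)$ means a quantity bounded by $CZ\log^C(2+r)$, where $r$ is the large variable at hand ($r$, $\tau$ or $s$). The constants never depend on mode indices.

Let $\mathcal S$ be the class of sums
\[
\Phi(r)=\sum_{n\in\mathcal I}\re\big(b_n(r)e^{2i\omega_nr}\big)
\]
in which $b_n$ is smooth, vanishes for $r\le T_n$, and satisfies $b_n^{(p)}=O_*(r^{-p})$ for each $p\ge0$. By \eqref{log}, $\Phi=O_*(1)$, and $\mathcal S$ is stable under differentiation and under division by $r$.

Fix an integer $m\ge3$ with $2qm\ge3$, and set
\[
\mu=m+\frac74,\qquad \psi(y)=(\cos y)^{-1/m}\quad(|y|<\pi/2),\qquad
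\mathfrak s_n=2e^{i\pi/4}\sqrt{\frac m{\pi\omega_n}} .
\]
We denote by $\Phi^\sharp$ the sum obtained from $\Phi$ by replacing $b_n$ with $\mathfrak s_nb_n$.

\begin{lemma}[Stationary Phase]\label{L-phase}
For $\Phi\in\mathcal S$ and $\vartheta\ge0$, uniformly in $\xi\ge0$ and $\tau\ge2$,
\[
\langle\psi^{-\vartheta}\Phi(\tau\psi),\cos\xi y\rangle=\tau^{-1/2}\big[\Phi^\sharp(\tau)+\eps_\xi(\tau)\big],
\]
where $\partial_\tau^p\eps_\xi=O_*\big(\min\{1,(1+\xi)^{5/2}/\tau\}\big)$ for $p=0,1,2$.
\end{lemma}

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $\Phi_0\in\mathcal S$ have the coefficients
\[
b_n(r)=\frac{2i\mu m^2}{\omega_n\mathfrak s_n}\,\chi(r/T_n).
\]
Define the even function $G=G_0+G_1$ by
\[
G_0(\sigma)=-c_0|\sigma|^{2+2/m},\qquad G_1(\pm r^{-m})=r^{-2m-5/2}\Phi_0(r),\qquad G_1(0)=0,
\]
where $c_0\langle e_1^{2+2/m},1\rangle=m^2/2$. For $\sigma=r^{-m}$ we have $\frac d{d\sigma}=-\frac1mr^{m+1}\frac d{dr}$. Hence
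\begin{equation}\label{Gp}
G_0^{(p)}(r^{-m})=O\big(r^{(p-2)m-2}\big),\qquad
G_1^{(p)}(r^{-m})=r^{(p-2)(m+1)-1/2}\,\Phi_p(r),\quad\Phi_p\in\mathcal S .
\end{equation}
In particular $G\in C^2$, with $G''(\sigma)=O(|\sigma|^{1/(3m)})$ and $G'''(\sigma)=O(|\sigma|^{-2})$ near zero. So $G''$ is locally H\"older continuous. We take an odd function $f$, smooth outside the origin, with
\begin{equation}\label{f}
f(\sigma)=-\nu_N\sigma+G'(\sigma)\quad(|\sigma|\le1),\qquad f(\sigma)=\sigma^3\quad(|\sigma|\ge2).
\end{equation}
It satisfies Assumption \ref{As}, and $f'(0)=-\nu_N$.

Up to a term in $r^{-1}\mathcal S$, the coefficients of $\Phi_2$ are $-4\omega_n^2m^{-2}b_n$. Our choice of $b_n$ thus gives $\Phi_2^\sharp-\Xi\in r^{-1}\mathcal S$, where
\[
\Xi(r)=8\mu\sum_{n\in\mathcal I}\omega_n\chi(r/T_n)\sin(2\omega_nr).
\]
Let $\bar u=\tau^{-m}e_1=(\tau\psi)^{-m}$. For $j,l\in\mathcal J$, Lemma \ref{L-phase} and \eqref{Gp} yield
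\begin{align}
\langle G(\bar u),1\rangle&=\tau^{-2m-2}\big[-\tfrac12m^2+\tau^{-1}\Phi_0^\sharp(\tau)+O_*(\tau^{-2})\big],\label{E0}\\
\langle G'(\bar u),e_j\rangle&=\tau^{-m-2}\big[\langle G_0'(e_1),e_j\rangle+\Phi_1^\sharp(\tau)+\eps_j(\tau)\big],\label{E1}\\
\langle G_1''(\bar u)e_l,e_j\rangle&=\tau^{-1}\big[\Xi(\tau)+\eps_{jl}(\tau)\big].\label{E2}
\end{align}
Here $\eps_j$ is as in the lemma. Since $2e_je_l=\cos(j+l)y+\cos(j-l)y$ and $\min\{1,z\}\le z^{1/10}$,
\begin{equation}\label{ejl}
\eps_{jl},\ \partial_\tau\eps_{jl}=O_*\big(\min\{1,(jl)^{1/4}\tau^{-1/10}\}\big).
\end{equation}

\subsection{Solutions that issue from the origin}

We reverse time, $s=-t$. While $|u|\le1$, the equation becomes
\begin{equation}\label{rev}
u''+(L-\nu_N)u+G'(u)=au' .
\end{equation}
Let $s_0$ be large. Let $\mathcal C$ be the set of triples $\mathbf z=(\rho,\theta,(\zeta_j)_{j\in\mathcal J})$ of continuous functions on $[s_0,\infty)$, with $\rho,\theta$ real, $\zeta_j$ complex and $\theta,\zeta_j$ locally Lipschitz, such that
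\begin{equation}\label{setC}
|\rho-1|\le\tfrac12,\quad|\theta|\le s^{-1/8},\quad|\theta'|\le s^{-7/8},\quad
|\zeta_j|\le j^{-3/2}s^{-\mu},\quad|\zeta_j'|\le s^{-\mu-1/8}.
\end{equation}
With locally uniform convergence of each component, $\mathcal C$ is a non-empty closed convex subset of a Fr\'echet space. To $\mathbf z\in\mathcal C$ we associate $\tau=s+\theta$, the real functions $v_j,w_j$ given by $w_j+i\omega_jv_j=e^{i\omega_js}\zeta_j$, and
\begin{gather*}
v=\sum_{j\in\mathcal J}v_je_j,\qquad u=\bar u+v,\qquad w=-m\tau^{-m-1}\rho\,e_1+\sum_{j\in\mathcal J}w_je_j,\\
a=k(\Ea(u,w)),\qquad F_j=aw_j-\langle G'(u),e_j\rangle .
\end{gather*}
The function $w$ stands for $u'$. From now on, constants are independent of $\mathbf z$ and $s_0$. Since $|e_j|\le je_1$ for $|y|<\pi/2$, and $2qm\ge3$, we have
\begin{equation}\label{basic}
\begin{gathered}
|v_j|\le Cj^{-7/2}s^{-\mu},\qquad |v_j'|+|w_j|\le Cj^{-3/2}s^{-\mu},\qquad 0\le a\le Cs^{-3},\\
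|v|\le Cs^{-\mu}\psi^{-m}\le\bar u/2,\qquad |v'|\le Cs^{-\mu},\qquad|\bar u'|\le Cs^{-m-1}.
\end{gathered}
\end{equation}

The oscillating modes of \eqref{rev} will be written as $\zeta_j'=e^{-i\omega_js}F_j$. The next result shows that, on average, the right-hand side is $-g_j\overline{\zeta_j}$, where
\[
g_j(s)=2\mu\chi(s/T_j)/s\quad(j\in\mathcal I),\qquad g_j=0\quad(j\notin\mathcal I).
\]

\begin{proposition}[Key Estimate]\label{P-key}
For $\mathbf z\in\mathcal C$ and $j\in\mathcal J$ we have $F_j=O_*(s^{-\mu-1/4})$ and
\[
R_j(s):=-\int_s^\infty\big(e^{-i\omega_j\sigma}F_j+g_j\overline{\zeta_j}\,\big)\,d\sigma=O_*\big(j^{-3/2}s^{-\mu-1/10}\big).
\]
\end{proposition}
\begin{proof}
Write $G'(u)=G'(\bar u)+G_1''(\bar u)v+\mathsf N$, where
\[
\mathsf N=G_0''(\bar u)v+v^2\int_0^1(1-\sigma)G'''(\bar u+\sigma v)\,d\sigma .
\]
If $\Delta\ne0$ and $\mathsf B(\infty)=0$, one integration by parts gives
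\begin{equation}\label{ibp}
\Big|\int_s^\infty e^{i\Delta\sigma}\mathsf B(\sigma)\,d\sigma\Big|\le\frac2{|\Delta|}\int_s^\infty|\mathsf B'| .
\end{equation}

\noindent{\it Step 1. Damping and remainder.} By \eqref{basic}, the term $aw_j$ contributes $O(j^{-3/2}s^{-\mu-2})$ to $R_j$. In $\mathsf N$, the derivatives of $G$ are evaluated at points $r^{-m}$ with $r\asymp s\psi$. By \eqref{Gp} and \eqref{basic}, up to constants and powers of $\log(s\psi)$,
\begin{align*}
|G_0''|(|v|+|v'|)+|G_0'''\bar u'v|&\lesssim s^{-\mu-2},\\
|G'''v|(|v|+|v'|)&\lesssim(s\psi)^{m+1/2}s^{-2\mu}\psi^{-m}=s^{-\mu-5/4}\psi^{1/2},\\
|G^{(4)}|v^2(|\bar u'|+|v'|)&\lesssim(s\psi)^{2m+3/2}s^{-2\mu}\psi^{-2m}s^{-m-1}=s^{-\mu-5/4}\psi^{3/2}.
\end{align*}
As $\psi^2$ is integrable, $\|\mathsf N\|_{L^1}+\|\mathsf N'\|_{L^1}=O_*(s^{-\mu-5/4})$. By \eqref{ibp}, $\mathsf N$ contributes $O_*(j^{-2}s^{-\mu-1/4})$. Together with \eqref{E1}--\eqref{ejl} and $m+2=\mu+\frac14$, these bounds also give the estimate for $F_j$.

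\smallskip\noindent{\it Step 2. The term $G'(\bar u)$.} We use \eqref{E1}. By \eqref{ibp}, its first summand contributes $O(j^{-2}s^{-m-2})$.

The second summand produces integrals \eqref{ibp} with $\Delta=-\omega_j\pm2\omega_n$. The amplitude $\mathsf B$ is the product of $\tau^{-m-2}e^{\pm2i\omega_n\theta}$ and a coefficient of $\Phi_1^\sharp$ (or its conjugate) evaluated at $\tau$. Thus $\mathsf B'=O_*(s^{-\mu-9/8})$, and $\mathsf B'$ vanishes unless $T_n\le\tau$. Lemma \ref{L-nonres} with $l=1$ gives $|\Delta|\ge d_n\omega_j$. Summing over $n$ under the integral and using \eqref{log}, we get $O_*(j^{-2}s^{-\mu-1/8})$.

For the third summand put $\phi(\tau)=\tau^{-m-2}\eps_j(\tau)$. Then
\[
i\omega_j\int_s^\infty e^{-i\omega_j\sigma}\phi(\tau)
=e^{-i\omega_js}\phi(\tau(s))+\int_s^\infty e^{-i\omega_j\sigma}\theta'\,\partial_\tau\phi(\tau)+\int_s^\infty e^{-i\omega_j\sigma}\partial_\tau\phi(\tau).
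\]
The first two terms on the right are $O_*(s^{-\mu-1/8})$. Since $\partial_\tau^2\phi=O_*(j^{5/2}\tau^{-m-3})$, the last is $O_*(j^{1/2}s^{-m-2})$ by \eqref{ibp}. The contribution is therefore $O_*(j^{-3/2}s^{-\mu-1/8})$.

\smallskip\noindent{\it Step 3. The term $G_1''(\bar u)v$.} We use \eqref{E2}. For $\mathsf B=\tau^{-1}\sum_l\eps_{jl}(\tau)v_l$, estimates \eqref{ejl} and \eqref{basic} give $\mathsf B'=O_*(j^{1/4}s^{-\mu-11/10})$. This part contributes $O_*(j^{-7/4}s^{-\mu-1/10})$.

It remains to treat $-e^{-i\omega_js}\tau^{-1}\Xi(\tau)\sum_lv_l$. Insert $2i\omega_lv_l=e^{i\omega_ls}\zeta_l-e^{-i\omega_ls}\overline{\zeta_l}$ and expand the sines. We get a sum over $n$, $l$ and signs of terms $e^{i\Delta s}\mathsf B$, with
\[
\Delta=-\omega_j\pm\omega_l\pm2\omega_n,\qquad
\mathsf B=\pm\frac{2\mu\omega_n\chi(\tau/T_n)}{\omega_l\tau}\,e^{\pm2i\omega_n\theta}\,\zeta_l^\circ,\qquad\zeta_l^\circ\in\{\zeta_l,\overline{\zeta_l}\}.
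\]
The exceptional term of Lemma \ref{L-nonres} occurs only for $j\in\mathcal I$. By \eqref{log} and \eqref{setC} it equals
\[
-\frac{2\mu\chi(\tau/T_j)}\tau e^{2i\omega_j\theta}\,\overline{\zeta_j}=-g_j\overline{\zeta_j}+O_*\big(j^{-3/2}s^{-\mu-9/8}\big).
\]
Its main part cancels $g_j\overline{\zeta_j}$ in $R_j$.

For the other terms, $\mathsf B'=O_*(\omega_l^{-1}s^{-\mu-9/8})$, and $\mathsf B'$ vanishes unless $T_n\le\tau$. Moreover,
\[
\sum_{l\in\mathcal J}\frac1{\omega_l(1+|\omega_j-\omega_l|)}\le\frac1{\omega_j}\sum_{l\in\mathcal J}\Big(\frac1{\omega_l}+\frac1{1+|\omega_j-\omega_l|}\Big)\le\frac C{\omega_j}.
\]
By \eqref{ibp}, Lemma \ref{L-nonres} and \eqref{log}, they contribute $O_*(j^{-2}s^{-\mu-1/8})$ in total.
\end{proof}

Put $\eps_0=4^{-\mu-2}$ and $t_n=\max\{T_n,s_0\}$. In the next result the free parameters are allowed to depend on the solution itself. This is what gives a lower bound for the topological dimension.

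\begin{proposition}\label{P-fixed}
There is $s_0$ with the following property. For every family of continuous functions $c_n:\cH\to[-1,1]$, $n\in\mathcal I$, there is $\mathbf z\in\mathcal C$ such that $u$ solves \eqref{rev} on $[s_0,\infty)$, $u'=w$, and
\begin{equation}\label{data}
\re\zeta_n(t_n)=\eps_0\,n^{-3/2}t_n^{-\mu}\,c_n\big(u(s_0),-w(s_0)\big),\qquad n\in\mathcal I .
\end{equation}
\end{proposition}
\begin{proof}
We define a map $\mathbf z\mapsto\tilde{\mathbf z}$ on $\mathcal C$. The conditions imposed on $s_0$ will not depend on $(c_n)$.

\smallskip\noindent{\it Step 1. The oscillating modes.} By Proposition \ref{P-key} we may assume $|R_j|\le\eps_0j^{-3/2}s^{-\mu}$. We solve
\begin{equation}\label{zeta}
\tilde\zeta_j'=-g_j\overline{\tilde\zeta_j}+R_j' .
\end{equation}
For $j\notin\mathcal I$ take $\tilde\zeta_j=R_j$. For $j\in\mathcal I$ let $M(s)=\exp\int_{t_j}^sg_j$, and take $\tilde\zeta_j=R_j+X+iY$, where
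\[
X(s)=\frac1{M(s)}\Big(X_0-\int_{t_j}^sM'\re R_j\Big),\qquad
Y(s)=-M(s)\int_s^\infty\frac{M'}{M^2}\im R_j .
\]
The number $X_0$ is chosen so that $\re\tilde\zeta_j(t_j)$ equals the right-hand side of \eqref{data}, computed from $\mathbf z$. Then $|X_0|\le2\eps_0j^{-3/2}t_j^{-\mu}$.

We have $M=1$ on $[s_0,t_j]$. For $s\ge t_j$,
\[
4^{-\mu}(s/t_j)^{2\mu}\le M(s)\le(s/t_j)^{2\mu},\qquad 0\le M'\le2\mu M/s .
\]
It follows that $|X|\le4^{\mu+1}\eps_0j^{-3/2}s^{-\mu}$ and $|Y|\le\eps_0j^{-3/2}s^{-\mu}$. Hence $|\tilde\zeta_j|\le j^{-3/2}s^{-\mu}$. By \eqref{zeta} and Proposition \ref{P-key}, $\tilde\zeta_j'=O_*(s^{-\mu-1/4})$. So $\tilde\zeta_j$ satisfies \eqref{setC} if $s_0$ is large.

\smallskip\noindent{\it Step 2. The neutral mode.} We determine its speed from the energy identity. Let $\tilde\rho>0$ be defined by
\begin{equation}\label{rho}
\frac{m^2}2\tau^{-2m-2}\tilde\rho^2+\frac12\sum_j|\zeta_j|^2+\langle G(u),1\rangle+\int_s^\infty a\langle w,w\rangle=0 .
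\end{equation}
The second term is $O(s^{-2m-7/2})$, and the last is $O(s^{-2m-4})$. By \eqref{Gp} and \eqref{basic}, $G(u)-G(\bar u)=O_*(s^{-2m-13/4})$. So \eqref{E0} shows that $\tilde\rho$ is well defined and
\[
\tilde\rho=1-m^{-2}\tau^{-1}\Phi_0^\sharp(\tau)+O_*(s^{-5/4}).
\]
The middle term is a sum of exponentials $e^{\pm2i\omega_ns}$ with amplitudes $O_*(s^{-1})$, whose derivatives are $O_*(s^{-15/8})$. Integrating by parts and using \eqref{log}, we see that its integral over any interval $[s,s_1]$ is $O_*(s^{-7/8})$. Hence the improper integral
\[
\tilde\theta(s)=-\int_s^\infty(\tilde\rho-1)
\]
exists, with $\tilde\theta=O_*(s^{-1/4})$ and $\tilde\theta'=\tilde\rho-1=O_*(s^{-1})$. Thus $\tilde{\mathbf z}\in\mathcal C$ if $s_0$ is large.

\smallskip\noindent{\it Step 3. The fixed point.} By \eqref{setC}, convergence in $\mathcal C$ implies locally uniform convergence of $(\zeta_j)$ in $\ell^2$ and of $(u,w)$ in $\cH$. All the integrals above have uniformly small tails. So the map is continuous.

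The components $\tilde\theta$ and $\tilde\zeta_j$ are equi-Lipschitz. The functions $\tilde\rho$ are locally equicontinuous by \eqref{rho}, since $\tau$, the last integral and $(\zeta_j)\in\ell^2$ are. So the image is relatively compact, and \ref{B-schauder} provides a fixed point.

At a fixed point, $\tau'=\rho$ and $\zeta_j'=e^{-i\omega_js}F_j$. The latter means $v_j'=w_j$ and $w_j'+\omega_j^2v_j=F_j$. Hence $u'=w$, and \eqref{rev} holds in all modes $j\in\mathcal J$. Since $(F_j)$ is continuous with values in $\ell^2$, identity \eqref{rho} shows that $\rho\in C^1$. Put $z=\tau^{-m}$ and differentiate \eqref{rho}:
\[
0=z'z''+\sum_jw_jF_j+\langle G'(u),w\rangle-a\langle w,w\rangle
=z'\big(z''+\langle G'(u),e_1\rangle-az'\big).
\]
As $z'\ne0$, equation \eqref{rev} also holds in the mode $e_1$.
\end{proof}

\subsection{A compact attractor of infinite dimension}

\begin{theorem}[Infinite Dimension]\label{T-c3}
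Consider the hinged beam on $(0,\pi)$ with $\kappa\ge0$, $\alpha\in[0,1]$ and $h=0$. Let $k$ satisfy Assumption \ref{As}, with $k(s)=O(s^q)$ as $s\to0$ for some $q>0$. For every eigenvalue $\nu_N$ of $L$, the source \eqref{f} gives a compact global attractor with
\[
\dim_T\fA=\dim_H\fA=\dim_F\fA=\infty .
\]
\end{theorem}
\begin{proof}
Fix $s_0$ as in Proposition \ref{P-fixed}, so large that $|u|\le1$ on $\mathcal C$. Given $d\in\mathbb N$, choose a set $\mathcal I_0$ of $d$ indices $n\in\mathcal I$ with $T_n\ge s_0$.

For $Z\in\fA$, let $(\mathsf u,\mathsf u_t)$ be the full trajectory in $\fA$ that passes through $Z$ at time $-s_0$. By \eqref{Lip} it is unique and depends continuously on $Z$. So the formula
\[
\Gamma_n(Z)=\frac{2n^{3/2}T_n^\mu}{\pi\eps_0}\,
\re\Big[e^{-i\omega_nT_n}\Big(-(\mathsf u_t(-T_n),e_n)+i\omega_n(\mathsf u(-T_n),e_n)\Big)\Big],\qquad n\in\mathcal I_0,
\]
defines a continuous map $\Gamma:\fA\to\R^d$.

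Suppose $\dim_T\fA<d$. By \ref{B-dim} there is a continuous $\tilde\Gamma:\fA\to\R^d\setminus\{0\}$ with $|\Gamma-\tilde\Gamma|\le1$. By Tietze's theorem, $\Gamma_n-\tilde\Gamma_n$ extends to a continuous function $c_n:\cH\to[-1,1]$. Put $c_n=0$ for $n\notin\mathcal I_0$, and apply Proposition \ref{P-fixed}.

The function $t\mapsto(u(-t),-w(-t))$ solves \eqref{P} for $t\le-s_0$ and tends to zero as $t\to-\infty$. It extends to a bounded full trajectory. Hence $Z=(u(s_0),-w(s_0))\in\fA$. Condition \eqref{data} now reads $\Gamma_n(Z)=c_n(Z)$ for $n\in\mathcal I_0$. This means $\tilde\Gamma(Z)=0$, a contradiction. Thus $\dim_T\fA\ge d$ for every $d$, and \ref{B-dim} gives the other two dimensions.
\end{proof}

Theorems \ref{T-c1}, \ref{T-c2} and \ref{T-c3} combine into an exact criterion.

\begin{corollary}
Consider the hinged beam on $(0,\pi)$ with the law \eqref{power}. Let $h\in H$ and $\sigma\in\R$. The attractor has finite Hausdorff dimension for every source that satisfies Assumption \ref{As} and $f'(0)=\sigma$ if and only if $h\ne0$ or $-\sigma$ is not an eigenvalue of $L$.
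\end{corollary}

\begin{remark}\rm
Two questions remain open. We do not know whether the fractal dimension is always finite in case \ref{c2}. Nor do we know whether the conclusion of Theorem \ref{T-c3} can hold for a source of class $C^2$; the source \eqref{f} is not $C^2$ at the origin. Neither question arises under \eqref{theirs}.
\end{remark}

\appendix

\section{Auxiliary proofs}\label{A-proofs}

\subsection{Proof of Lemma \ref{L-nonres}}

Fix $n$. For $j=l$ and the combination $\omega_j-\omega_l$, the left-hand side is $2\omega_n$. In all other cases $|\omega_j\pm\omega_l|\ge|\omega_j-\omega_l|$, and $|\omega_j\pm\omega_l|\to\infty$ as $j+l\to\infty$. So the inequality holds with $d_n=1/2$ for all but finitely many pairs. It is therefore enough to exclude exact resonances.

Write $\omega_j=x_j+b-\eta_j$. By \eqref{omega}, $x_j$ is an integer and $\eta_j=b^2/(x_j+b+\omega_j)$ decreases strictly to zero. After exchanging $j$ and $l$ if necessary, a non-exceptional resonance has the form $\omega_j=2\omega_n\pm\omega_l$ with $j>n$. Put $\delta=2\eta_n-\eta_j\in(0,2\eta_n)$.
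\begin{itemize}
\item With the plus sign, we get $2b-\eta_l\in\mathbb Z+\delta$.
\item With the minus sign, we get $\eta_l-\delta=x_j+x_l-2x_n$. This integer is positive, because $\omega\mapsto\sqrt{\omega^2+b^2}$ is strictly convex. So $\eta_l\ge1$ and $\eta_l\in\mathbb Z+\delta$.
\end{itemize}
The set $\{2b-\eta_l\}_l\cup\{\eta_l:\eta_l\ge1\}$ is the union of an increasing convergent sequence and a finite set. Hence it does not meet $\mathbb Z+(0,\delta_0)$ for some $\delta_0>0$. There is no resonance once $2\eta_n\le\delta_0$. \qed

\subsection{Proof of Lemma \ref{L-phase}}

Let $I[\vartheta,\Phi]=\tau^{1/2}\langle\psi^{-\vartheta}\Phi(\tau\psi),\cos\xi y\rangle$. Then
\[
\partial_\tau I[\vartheta,\Phi]=\frac1{2\tau}I[\vartheta,\Phi]+I[\vartheta-1,\Phi'],\qquad(\Phi')^\sharp=(\Phi^\sharp)' .
\]
It therefore suffices to prove, for $\vartheta\ge-2$, that
\begin{equation}\label{two}
I=O_*(1)\qquad\text{and}\qquad I-\Phi^\sharp(\tau)=O_*\big((1+\xi)^{5/2}/\tau\big).
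\end{equation}

For the first bound, note that $\psi''\ge\psi^{2m+1}/m$. For an integer $d\ge0$, the set $\{2^d\le\psi<2^{d+1}\}$ consists of at most two intervals. By \eqref{log}, at most $\log(2^{d+1}\tau)$ indices $n$ contribute there. The phases $2\omega_n\tau\psi\pm\xi y$ have second derivative at least $\tau2^{d(2m+1)}/m$. The amplitudes $\psi^{-\vartheta}b_n(\tau\psi)$ have supremum and total variation at most $C4^d\log^C(2^{d+2}\tau)$. By \ref{B-vdc},
\[
|I|\le C\sum_{d\ge0}2^{-d(m-3/2)}\log^C(2^{d+2}\tau)=O_*(1).
\]

For the second bound, take a smooth cutoff $\chi_0(y)$ equal to one near $0$ and supported in $|y|\le1$. On its support use the smooth coordinate $z$ given by $\psi=1+z^2$, for which $dy/dz=\sqrt{2m}$ at $0$. The $n$-th term is the real part of $e^{i\Lambda}\int e^{i\Lambda z^2}\phi(z)\,dz$. Here $\Lambda=2\omega_n\tau$, $\phi\in C_c^\infty$, $\phi(0)=\frac2\pi\sqrt{2m}\,b_n(\tau)$ and $\|\phi^{(p)}\|_{L^2}=O_*((1+\xi)^p)$. We have
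\[
\int e^{i\Lambda z^2}\phi(z)\,dz=e^{i\pi/4}\sqrt{\frac\pi\Lambda}\;\frac1{2\pi}\int e^{-i\sigma^2/(4\Lambda)}\hat\phi(\sigma)\,d\sigma ,
\]
where $\hat\phi$ is the Fourier transform. Replacing the last exponential by one gives $\tau^{-1/2}\mathfrak s_nb_n(\tau)$. The error is at most
\[
C\Lambda^{-3/2}\int\sigma^2|\hat\phi|\le C\Lambda^{-3/2}\|\phi''\|_{L^2}^{1/2}\|\phi'''\|_{L^2}^{1/2}=O_*\big((1+\xi)^{5/2}\tau^{-3/2}\big),
\]
and only $O(\log\tau)$ indices contribute.

On the support of $1-\chi_0$ use $\psi$ as the variable. There $y=\pm\arccos\psi^{-m}$, and $\partial_\psi^py=O(\psi^{-m-p})$ for $p\ge1$. The amplitude
\[
(1-\chi_0)\,\psi^{-\vartheta}b_n(\tau\psi)\cos(\xi y)\,\partial_\psi y
\]
and its first two derivatives are bounded by $C(1+\xi)^2\psi^{1-m}\log^C(2+\tau\psi)$. At most $\log(\tau\psi)$ indices contribute at each point. Since $m\ge3$, two integrations by parts give $O_*((1+\xi)^2\tau^{-2})$. This proves \eqref{two}. \qed

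\section{Auxiliary facts}\label{A-facts}

We write $\dist_\cH(X,Y)=\sup_{x\in X}\inf_{y\in Y}\nH{x-y}$. The number $\cov(X,\eps)$ is the least number of sets of diameter at most $\eps$ that cover $X$. The fractal dimension is
\[
\dim_FX=\limsup_{\eps\to0}\frac{\log\cov(X,\eps)}{\log(1/\eps)} .
\]
The symbols $\dim_H$ and $\dim_T$ denote the Hausdorff and the topological (covering) dimension. All three refer to the norm of $\cH$.

A \emph{global attractor} is a compact invariant set that attracts every bounded set in the sense of $\dist_\cH$. An \emph{exponential attractor} is a compact positively invariant set of finite fractal dimension that attracts every bounded set at an exponential rate.

\begin{enumerate}[label=(\textbf{B.\arabic*})]
\item\label{B-grad} (\cite[Section 7.5]{CL}; for connectedness, \cite{Hale}.) Let a continuous semigroup on a Hilbert space have a continuous strict Lyapunov functional that is bounded on bounded sets and has bounded sublevel sets. Suppose that the set $\mathcal N$ of equilibria is bounded, and that $S(t_n)Z_n$ is relatively compact whenever $(Z_n)$ is bounded and $t_n\to\infty$. Then there is a compact connected global attractor. It is the union of the bounded full trajectories, which approach $\mathcal N$ as $t\to\pm\infty$. Every forward trajectory approaches $\mathcal N$.
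\item\label{B-fort} (\cite{Fort}.) An upper semicontinuous map from $[0,1]$ to the non-empty compact subsets of a metric space is continuous at the points of a residual set.
\item\label{B-dim} (\cite[Chapters VI and VII]{HW}.) For a compact metric space $X$, $\dim_TX\le\dim_HX\le\dim_FX$. If $\dim_TX<d$, every continuous map $X\to\R^d$ is a uniform limit of continuous maps that omit $0$.
\item\label{B-schauder} (Schauder--Tychonoff.) A continuous self-map of a non-empty closed convex subset of a Fr\'echet space has a fixed point if its image is relatively compact.
\item\label{B-vdc} (Van der Corput; \cite[Chapter VIII]{Stein}.) If $\Theta$ is real and smooth with $\Theta''\ge\Lambda>0$ on a bounded interval, then $|\int e^{i\Theta}\phi|\le C\Lambda^{-1/2}(\sup|\phi|+\int|\phi'|)$ on that interval, with an absolute constant $C$.
\end{enumerate}

\end{document}
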